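\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title{A short proof that flat Littlewood polynomials exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of the theorem of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba
 that in every degree $n \ge 2$ some polynomial with coefficients $\pm 1$ has modulus between
 two absolute positive multiples of $\sqrt{n}$ on the whole unit circle. Apart from textbook
 facts about polynomials, the only result we quote is Spencer's discrepancy theorem from 1985.
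\end{abstract}

\maketitle

\section{Introduction}

A \emph{Littlewood polynomial\/} is one whose coefficients all belong to $\{-1,1\}$. This note
contains a short proof of the following theorem of Balister, Bollob\'as, Morris, Sahasrabudhe
and Tiba~\cite{BBMST}, which settled a problem posed by Erd\H{o}s~\cite{E57} and by
Littlewood~\cite{L66}.

\begin{theorem}\label{thm:main}
 There are absolute constants $\Delta > \delta > 0$ with the following property. For each
 $n \ge 2$, some Littlewood polynomial $P$ of degree $n$ satisfies
 \begin{equation}\label{eq:flat}
  \delta\sqrt{n} \le |P(z)| \le \Delta\sqrt{n}
 \end{equation}
 whenever $z \in \C$ and $|z| = 1$.
\end{theorem}

Such polynomials are called \emph{flat}. The upper bound alone goes back to Shapiro~\cite{S52}
and Rudin~\cite{R59}, and Spencer~\cite{S85} reproved it using discrepancy theory. Both bounds
were obtained for complex coefficients of modulus one by Kahane~\cite{Ka80}, and for roots of
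unity of a fixed order by Beck~\cite{B91}.

The proof in~\cite{BBMST} builds the real part of $P$ (after centring) from the Rudin--Shapiro
polynomials, and then uses discrepancy twice to make the imaginary part large wherever the real
part is small. Erd\'elyi~\cite{Er22} simplified it, and his is the simplest earlier proof that
we know. It uses a lower bound for the Rudin--Shapiro polynomials at roots of unity, divided
differences of order~$200$, Riesz's lemma, Jackson's theorem and de la Vall\'ee Poussin sums.
Recent preprints of OpenAI~\cite{OAI1,OAI2} go much further, and allow $\delta$ and $\Delta$
to tend to $1$ as $n \to \infty$, by a considerably longer argument involving stationary
phase and hypergraph matchings.

We keep the overall plan of~\cite{BBMST}, including its idea of multiplying a Rudin--Shapiro
pair by two rapid oscillations. Like Erd\'elyi, we smooth with a summability kernel and control
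the rounding error on a grid. Three changes remove most of the remaining work.
\begin{itemize}
 \item[$(a)$] We freeze the Rudin--Shapiro pair on a short interval. What is left is a cubic,
  which cannot be small at four separated points. This replaces the estimates on higher
  derivatives, and is all that we need to know about the set of small values.
 \item[$(b)$] We exchange the roles of sines and cosines, so that the correction is an even
  $\pi$-periodic function. The points $0$ and $\pi/2$ then need no separate treatment. Unused
  frequencies are absorbed in the rounding, so two polynomials suffice instead of three.
 \item[$(c)$] We smooth with a positive kernel. The intervals on which we correct therefore
  need not be aligned with a grid, and no oscillatory integrals or approximation theorems
  are required.
\end{itemize}
We make no attempt to obtain good constants, and our $\delta$ is smaller than the one
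in~\cite{BBMST}. Nor do we recover the additional symmetry of the coefficients found
in~\cite{Er22}.

\section{Outline of the proof}\label{sec:outline}

Let $C \ge 1$ be the absolute constant in Spencer's theorem (Theorem~\ref{thm:spencer}, below),
and fix $0 < \gamma < 1/2$ so small that
\begin{equation}\label{eq:gamma}
 2^{15} C^2 \sqrt{\gamma\log(2/\gamma)} \le 1.
\end{equation}
In particular, $\gamma < 2^{-30}$. We will prove the following centred form of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:centred}
 If $n$ is sufficiently large, then there are signs $\eps_{-n},\dots,\eps_n \in \{-1,1\}$
 such that $F(z) := \sum_{k=-n}^{n} \eps_k z^k$ satisfies
 \[
  \gamma^5\sqrt{n} \le |F(z)| \le 60C\sqrt{n}
 \]
 whenever $|z| = 1$.
\end{theorem}

This gives Theorem~\ref{thm:main} in all large degrees: take $z^nF(z)$ in degree $2n$, and
$z^nF(z) + z^{2n+1}$ in degree $2n+1$. As in~\cite{BBMST}, in each of the finitely many
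remaining degrees $d \ge 2$ we take $1 - z - \dots - z^d$ and adjust $\delta$ and~$\Delta$.
This polynomial has no zero on the unit circle, since multiplying by $1-z$ shows that such a
zero would satisfy $2z = 1 + z^{d+1}$. That forces $z^{d+1} = 1$ and so $z = 1$, where the
value is $1 - d \ne 0$.

From now on $n$ is sufficiently large in terms of~$\gamma$, and $[n] := \{1,\dots,n\}$.

\subsection{Strategy}

Given $S \subseteq [n]$, put $\eps_0 = 1$, put $\eps_{-k} = -\eps_k$ for $k \in S$, and put
$\eps_{-k} = \eps_k$ for $k \in [n] \setminus S$. Then
\begin{equation}\label{eq:split}
 F(e^{i\theta}) = c(\theta) + 2i\,s(\theta),
\end{equation}
where
\begin{equation}\label{eq:cs}
 c(\theta) := 1 + 2\sum_{k \in [n] \setminus S} \eps_k \cos(k\theta)
 \qquad \text{and} \qquad
 s(\theta) := \sum_{k \in S} \eps_k \sin(k\theta).
\end{equation}
We first write down an $s$ that is small only on $O(\gamma n)$ intervals of length $O(1/n)$.
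On each of these we place a bump of height $\pm A\sqrt{n}$. For a good choice of signs, the sum
of the bumps has Fourier coefficients of size $O\big(A\sqrt{\gamma\log(1/\gamma)}\big)$, which
is at most $1$ if $\gamma$ is small. We obtain $c$ by rounding these coefficients to $\pm 1$.
The rounding error is $O(\sqrt{n})$ regardless of~$A$, so the bumps survive if $A$ is a large
constant.

\subsection{The sine polynomial}

Set $r := 16/n$. The two halves of the proof are linked by a single condition.

\begin{definition}\label{def:thin}
 A set $B \subseteq [0,\pi/2]$ is \emph{thin\/} if it does not contain four points
 $\theta_1 < \theta_2 < \theta_3 < \theta_4$ with
 \begin{equation}\label{eq:four}
  r \le |\theta_j - \theta_\ell| \le \frac{1}{\gamma n} \qquad \text{for all } j \ne \ell.
 \end{equation}
\end{definition}

\begin{theorem}\label{thm:sine}
 There are a set $S \subseteq [n]$ of odd integers and signs $(\eps_k)_{k \in S}$ such that
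 the polynomial $s$ in~\eqref{eq:cs} satisfies $|s(\theta)| \le \sqrt{n}$ for all
 $\theta \in \R$, and the set
 \[
  \big\{ \theta \in [0,\pi/2] : |s(\theta)| < \gamma^5\sqrt{n} \big\}
 \]
 is thin.
\end{theorem}

\subsection{The cosine polynomial}

The remaining frequencies can be used to repair any thin set, together with its images under
reflection and translation by~$\pi$.

\begin{theorem}\label{thm:cosine}
 Let $S \subseteq [n]$ be a set of odd integers, and let $B \subseteq [0,\pi/2]$ be thin.
 There are signs $(\eps_k)_{k \in [n] \setminus S}$ such that the polynomial $c$
 in~\eqref{eq:cs} satisfies
 \begin{itemize}
  \item[$(i)$] $|c(\theta)| \ge \sqrt{n}$ for all $\theta \in \pm B + \pi\Z$, and
  \item[$(ii)$] $|c(\theta)| \le 58C\sqrt{n}$ for all $\theta \in \R$.
 \end{itemize}
\end{theorem}

We prove Theorem~\ref{thm:sine} in Section~\ref{sec:RS}. Section~\ref{sec:disc} contains the
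discrepancy tools, and in Section~\ref{sec:cosine} we prove Theorem~\ref{thm:cosine} and deduce
Theorem~\ref{thm:centred}. We will twice use Bernstein's inequality
(see~\cite[Chapter~X]{Z}): a real or complex trigonometric polynomial $f$ of degree at most $d$
satisfies $\|f'\|_\infty \le d\,\|f\|_\infty$.

\section{Rudin--Shapiro polynomials}\label{sec:RS}

The Rudin--Shapiro polynomials~\cite{R59,S52} are given by $P_0 = Q_0 = 1$ and
\[
 P_{t+1}(z) = P_t(z) + z^{2^t}Q_t(z), \qquad Q_{t+1}(z) = P_t(z) - z^{2^t}Q_t(z).
\]
Writing $m = 2^t$, we see by induction that $P_t$ and $Q_t$ are Littlewood polynomials of degree
$m-1$ and, using the parallelogram law, that
\begin{equation}\label{eq:RS}
 |P_t(z)|^2 + |Q_t(z)|^2 = 2m \qquad \text{whenever } |z| = 1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sine}]
Choose $m = 2^t$ and an odd integer $T$ with
\[
 \gamma^4 n \le m < 2\gamma^4 n \qquad \text{and} \qquad \gamma n/2 \le T \le \gamma n,
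\]
and define
\[
 s(\theta) := \Im\big( e^{iT\theta} P_t(e^{2i\theta}) + e^{3iT\theta} Q_t(e^{2i\theta}) \big).
\]
Since $m \le T \le n/5$, the frequencies $T + 2j$ and $3T + 2j$, for $0 \le j < m$, are distinct
odd elements of~$[n]$. Thus $s$ has the required form, and
$|s(\theta)| \le 2\sqrt{m} \le \sqrt{n}$ by~\eqref{eq:RS}. It remains to show that if
$\theta_1,\dots,\theta_4$ satisfy~\eqref{eq:four}, then $|s(\theta_j)| \ge \gamma^5\sqrt{n}$
for some~$j$.

Put $\alpha := P_t(e^{2i\theta_1})$, $\beta := Q_t(e^{2i\theta_1})$ and $u_j := e^{iT\theta_j}$.
By~\eqref{eq:RS} and Bernstein's inequality, the derivatives of $P_t(e^{2i\theta})$ and
$Q_t(e^{2i\theta})$ have modulus at most $2m\sqrt{2m}$. Hence, for each~$j$,
\begin{equation}\label{eq:freeze}
 \big| s(\theta_j) - \Im(\alpha u_j + \beta u_j^3) \big|
 \le \frac{4m\sqrt{2m}}{\gamma n} \le 12\gamma^3\sqrt{m}.
\end{equation}
Now consider the polynomial
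\[
 q(w) := \beta w^3 + \alpha w^2 - \overline{\alpha}\,w - \overline{\beta},
\]
which satisfies $u^{-3}q(u^2) = 2i\Im(\alpha u + \beta u^3)$ when $|u| = 1$. The mean of $|q|^2$
on the unit circle is $2|\alpha|^2 + 2|\beta|^2 = 4m$, so $|q(w)| \ge 2\sqrt{m}$ for some $w$
with $|w| = 1$. The points $w_j := u_j^2$ are separated: for $j \ne \ell$ we have
$8\gamma \le T|\theta_j - \theta_\ell| \le 1$ by~\eqref{eq:four}, and so
\[
 |w_j - w_\ell| = 2\sin\big( T|\theta_j - \theta_\ell| \big) \ge 8\gamma.
\]
Lagrange's interpolation formula therefore gives
\[
 2\sqrt{m} \le |q(w)|
 = \bigg| \sum_{j=1}^4 q(w_j) \prod_{\ell \ne j} \frac{w - w_\ell}{w_j - w_\ell} \bigg|
 \le 4\Big( \frac{2}{8\gamma} \Big)^3 \max_j |q(w_j)|.
\]
So for some $j$ we have $|\Im(\alpha u_j + \beta u_j^3)| = |q(w_j)|/2 \ge 16\gamma^3\sqrt{m}$.
By~\eqref{eq:freeze}, it follows that
$|s(\theta_j)| \ge 4\gamma^3\sqrt{m} \ge \gamma^5\sqrt{n}$.
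\end{proof}

\section{Minimising discrepancy}\label{sec:disc}

We use the theorem of Spencer~\cite{S85} in its standard rectangular form; another proof can be
found in~\cite[Theorem~4.1]{PV}. The case of fewer than $N$ columns follows by adding columns
of zeros.

\begin{theorem}[Spencer]\label{thm:spencer}
 There is an absolute constant $C \ge 1$ such that the following holds for all integers
 $M \ge N \ge 1$. If a matrix $(b_{ij})$ has $M$ rows, at most $N$ columns, and entries in
 $[-1,1]$, then there are signs $\sigma_j \in \{-1,1\}$ such that, for every~$i$,
 \[
  \Big| \sum_j \sigma_j b_{ij} \Big| \le C\sqrt{N\log(2M/N)}.
 \]
\end{theorem}

The following consequence is also standard. Its proof combines Spencer's sampling argument with
the halving argument of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}.

\begin{lemma}\label{lem:round}
 For every $E \subseteq [n]$ and $a \in [-1,1]^E$, there is an $\eps \in \{-1,1\}^E$ such that
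 \[
  \Big| \sum_{k \in E} (\eps_k - a_k)\cos(k\theta) \Big| \le 8C\sqrt{n}
  \qquad \text{for all } \theta \in \R.
 \]
\end{lemma}

\begin{proof}
For $x \in \R^E$, let $\|x\|$ be the maximum of $|\sum_k x_k\cos(k\theta)|$ over
$\theta \in \R$, or equivalently over $[0,\pi]$. Cut $[0,\pi]$ into $4n$ equal intervals. Each
point of $[0,\pi]$ is within $1/(2n)$ of one of their midpoints so, by Bernstein's inequality,
$\|x\|$ is at most twice the maximum over the midpoints. By Theorem~\ref{thm:spencer}, with
$M = 4n$ and $N = n$, every subset of $E$ is therefore the support of some
$\sigma \in \{-1,0,1\}^E$ with
\begin{equation}\label{eq:subset}
 \|\sigma\| \le 2C\sqrt{n\log 8} \le 4C\sqrt{n}.
\end{equation}

Let $\rho < \infty$ be the greatest distance, in this norm, from a point of $[-1,1]^E$ to the
set $\{-1,1\}^E$. Given $a \in [-1,1]^E$, choose $x \in \{-1,1\}^E$ with $x_k a_k \ge 0$ for
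all~$k$. Then $2a - x \in [-1,1]^E$, so some $y \in \{-1,1\}^E$ is within $\rho$ of $2a - x$.
The vector $(x+y)/2 \in \{-1,0,1\}^E$ is within $\rho/2$ of~$a$, and by~\eqref{eq:subset} we can
replace its zero entries by signs while moving it by at most $4C\sqrt{n}$. Hence
$\rho \le \rho/2 + 4C\sqrt{n}$, that is, $\rho \le 8C\sqrt{n}$.
\end{proof}

\section{The cosine polynomial}\label{sec:cosine}

Fix a thin set $B \subseteq [0,\pi/2]$. We begin by covering it with a few short intervals.

\begin{lemma}\label{lem:cover}
 There are at most $6\gamma n$ disjoint intervals $I_j \subseteq [0,\pi/2]$, each of length at
 most $192/n$, such that for every $\theta \in B$ one of them contains
 $[\theta - r,\theta + r] \cap [0,\pi/2]$.
\end{lemma}

\begin{proof}
Let $Z$ be a maximal subset of $B$ whose points are at least $r$ apart, and let the $I_j$ be the
components of $(Z + [-2r,2r]) \cap [0,\pi/2]$. Each $\theta \in B$ is within $r$ of~$Z$, which
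gives the last assertion.

Since $B$ is thin, an interval of length $1/(\gamma n)$ contains at most three points of~$Z$.
The number of components is thus at most $|Z| \le 3\lceil \pi\gamma n/2 \rceil \le 6\gamma n$.
Consecutive points of $Z$ in the same component are at most $4r$ apart, and
$12r < 1/(\gamma n)$, so no component contains four points of~$Z$. Each component therefore has
length at most $3 \cdot 4r = 192/n$.
\end{proof}

Next we prove a version of Theorem~\ref{thm:cosine} with coefficients in $[-1,1]$.

\begin{lemma}\label{lem:target}
 There are $a_0,\dots,a_n \in [-1,1]$, with $a_k = 0$ for all odd~$k$, such that
 \[
  g(\theta) := a_0 + 2\sum_{k=1}^n a_k\cos(k\theta)
 \]
 satisfies $|g(\theta)| \ge 20C\sqrt{n}$ for all $\theta \in B$, and
 $|g(\theta)| \le 40C\sqrt{n}$ for all $\theta \in \R$.
\end{lemma}

\begin{proof}
Take the intervals $I_j$ from Lemma~\ref{lem:cover}. Given signs $\sigma_j$, let $h$ be the even
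$\pi$-periodic function that equals $\sigma_j$ on $I_j$ and vanishes on the rest of $[0,\pi/2]$.
Its Fourier coefficients $\hat h(k) := \frac{1}{2\pi}\int_{-\pi}^{\pi} h(x)e^{-ikx}\,dx$ vanish
for odd~$k$, while for even $k$ we have
\[
 \hat h(k) = \hat h(-k) = \frac{2}{\pi} \sum_j \sigma_j \int_{I_j} \cos(kx)\,dx.
\]
Each integral has modulus at most $192/n$. We apply Theorem~\ref{thm:spencer}, with $M = n$ and
$N = \lfloor 6\gamma n \rfloor \ge \gamma n$, to the matrix with entries
$\frac{n}{192}\int_{I_j}\cos(kx)\,dx$, where $0 \le k < n$. This provides signs $\sigma_j$ for
which
\begin{equation}\label{eq:coefficients}
 |\hat h(k)| \le \frac{192}{n} \cdot C\sqrt{6\gamma n\log(2/\gamma)} \le \frac{1}{40C\sqrt{n}}
 \qquad \text{for all } |k| < n,
\end{equation}
the last step by~\eqref{eq:gamma}.

Now recall the Fej\'er kernel
\[
 K(x) := \sum_{|k| < n} \Big( 1 - \frac{|k|}{n} \Big) e^{ikx}
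 = \frac{\sin^2(nx/2)}{n\sin^2(x/2)},
\]
and set
\[
 g(\theta) := 40C\sqrt{n} \cdot \frac{1}{2\pi}\int_{-\pi}^{\pi} h(\theta - x)K(x)\,dx.
\]
Then $g$ has the stated form, with $a_k = 40C\sqrt{n}\,(1 - k/n)\hat h(k)$, and $|a_k| \le 1$
by~\eqref{eq:coefficients}. As $K$ is non-negative with mean~$1$, and $|h| \le 1$, we have
$|g| \le 40C\sqrt{n}$ everywhere.

Finally, let $\theta \in B$. By Lemma~\ref{lem:cover}, $h$ is identically $1$ or identically $-1$
on $[\theta - r,\theta + r] \cap [0,\pi/2]$. The same holds on all of $[\theta - r,\theta + r]$,
because $h$ is symmetric about both $0$ and~$\pi/2$. Since $K(x) \le \pi^2/(nx^2)$ for
$0 < |x| \le \pi$, we also have
\[
 \frac{1}{2\pi}\int_{r \le |x| \le \pi} K(x)\,dx \le \frac{\pi}{nr} < \frac14.
\]
Hence $|g(\theta)| \ge 40C\sqrt{n}\,(3/4 - 1/4) = 20C\sqrt{n}$.
\end{proof}

Rounding the coefficients of $g$ gives the cosine polynomial.

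\begin{proof}[Proof of Theorem~\ref{thm:cosine}]
Let $g$ be given by Lemma~\ref{lem:target}, and note that $a_k = 0$ for every $k \in S$.
Applying Lemma~\ref{lem:round} with $E = [n] \setminus S$, we obtain signs for which
\[
 |c(\theta) - g(\theta)| \le |1 - a_0| + 16C\sqrt{n} \le 18C\sqrt{n}
\]
for all $\theta \in \R$. This proves~$(ii)$. Since $g$ is even and $\pi$-periodic, we have
$|g| \ge 20C\sqrt{n}$ throughout $\pm B + \pi\Z$, and $(i)$ follows too.
\end{proof}

It only remains to combine the two polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:centred}]
Take $S$ and $s$ from Theorem~\ref{thm:sine}, let $B$ be the thin set described there, and let
$c$ be given by Theorem~\ref{thm:cosine}. Define $F$ by~\eqref{eq:split}. For every
$\theta \in \R$,
\[
 |F(e^{i\theta})| \le |c(\theta)| + 2|s(\theta)| \le 60C\sqrt{n}.
\]
If $\theta \in \pm B + \pi\Z$, then $|F(e^{i\theta})| \ge |c(\theta)| \ge \sqrt{n}$. Otherwise,
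note that $|s|$ is even and $\pi$-periodic, because $S$ consists of odd integers. So
$|s(\theta)| = |s(\theta')|$ for some $\theta' \in [0,\pi/2] \setminus B$, and therefore
$|F(e^{i\theta})| \ge 2|s(\theta')| \ge \gamma^5\sqrt{n}$.
\end{proof}

\end{document}
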